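\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\sd}{\mathbin{\Delta}}

\title{Cartesian products of large Hamilton-decomposable graphs are Hamilton-decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em Hamilton decomposition} of a graph is a partition of its edges into Hamilton cycles. Bermond conjectured in 1978 that the Cartesian product of two graphs with Hamilton decompositions has one as well. We prove the conjecture whenever the factor of larger degree has sufficiently many vertices. Apart from finitely many choices of that factor, this settles the cases left open by Stong in 1991.
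\end{abstract}

\section{Introduction}

A graph is {\em Hamilton-decomposable} if its edge set can be partitioned into Hamilton cycles. The classical examples are the complete graphs of odd order, which were decomposed by Walecki in the nineteenth century. A basic question is whether the property is preserved by the standard graph products; see the survey \cite{ABS}.

For the Cartesian product $G\bx H$, the first result is due to Kotzig \cite{Ko}, who showed in 1973 that the product of two cycles is Hamilton-decomposable. In 1978, Foregger \cite{F} did the same for three cycles, and Bermond \cite{B} proposed the following.

\begin{conj}\label{conj}
If $G$ and $H$ are Hamilton-decomposable, then so is $G\bx H$.
\end{conj}

In a 1982 paper \cite{AS}, Aubert and Schneider confirmed the conjecture when $G$ is a cycle and $H$ is $4$-regular. To our knowledge, the strongest general result so far is the following theorem, proved by Stong in 1991.

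\begin{thm}[\cite{S}]\label{thm:stong}
Let $G$ and $H$ be decomposable into $r$ and $m$ Hamilton cycles, respectively, where $r\le m$. Then $G\bx H$ is Hamilton-decomposable if $m\le 3r$, or $r\ge 3$, or $G$ has even order, or $H$ has order at least $6\lceil m/r\rceil-3$.
\end{thm}

This leaves the products in which $G$ has odd order and degree 2 or 4, while $H$ is dense. For example, Theorem~\ref{thm:stong} says nothing about the product of an odd cycle with a large graph $H$ of order $n$ and degree greater than $n/3+1$. We prove the following.

\begin{thm}\label{thm:main}
There is an integer $N$ with the following property. If $G$ and $H$ are Hamilton-decomposable, the degree of $G$ is at most that of $H$, and $H$ has at least $N$ vertices, then $G\bx H$ is Hamilton-decomposable.
\end{thm}

In particular, Conjecture~\ref{conj} holds for any two graphs of order at least $N$. We do not obtain the conjecture in full: it remains open for the finitely many graphs $H$ of order less than $N$ that are not covered by Theorem~\ref{thm:stong}. We do not estimate $N$.

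Our plan comes from the proof by \v{S}ajna and Wagner \cite{SW} that covering hypergraphs are eulerian. They start from a possibly disconnected solution, and join its components by taking symmetric differences with {\em interchanging cycles}. We start from a 2-factorization in which all factors but one are Hamilton cycles, and treat the remaining factor in this way. An interchange now alters two factors at once, so the initial factorization is built to contain many interchanging cycles that cannot disconnect the second one. Exchanges along 4-cycles have a long history in Hamilton decompositions; see \cite{Ko,AS,S,L}.

The obstacle in the dense case is a lack of room. If $H$ has degree $2m$, then two consecutive copies of $H$ may be joined by only $2m+1$ edges, and these must serve $m+1$ Hamilton cycles. The usual exchanges would then require a matching with one edge from each Hamilton cycle of $H$. Finding one is a case of Alspach's problem on orthogonal matchings \cite{A}, which was solved asymptotically in \cite{MPS}. We avoid the exact problem by letting a small proportion of the cycles wind around the product, which halves the room they need. These cycles are closed up using rotations in the sense of P\'osa \cite{P}.

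Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to the product of an odd cycle and a dense graph, and Section~\ref{sec:odd} deals with that product.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and a Hamilton decomposition contains at least one cycle. The {\em Cartesian product} $G\bx H$ has vertex set $V(G)\times V(H)$, and two vertices are adjacent if they agree in one coordinate and are adjacent in the other. We identify subgraphs with their edge sets, and write $\sd$ for symmetric difference.

Let $H$ have vertex set $V$, order $n$, and a Hamilton decomposition $H_1,\ldots,H_m$. Note that $n\ge 2m+1$. The edges of $H_i$ are said to have {\em label} $i$, so each vertex meets exactly two edges of each label. We orient each $H_i$ as a directed cycle, and write $\sigma_i(x)$ for the successor of $x$ on $H_i$. An edge taken with this orientation is an {\em arc}.

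Let $g\ge 3$ be odd, and let $X=C_g\bx H$. We write the vertices of $X$ as $(x,j)$, with $x\in V$ and $1\le j\le g$. The copy of $H$ on $V\times\{j\}$ is {\em layer} $j$, and $e^j$ denotes the copy of the edge $e$ in this layer. The {\em vertical} edge $x|_j$ joins $(x,j)$ to $(x,j+1)$, where layer $g+1$ means layer 1. The $n$ edges $x|_j$ form {\em gap} $j$. Gaps $1,3,\ldots,g-2$ are called {\em odd} and gaps $2,4,\ldots,g-1$ are called {\em even}. Gap $g$ is considered neither odd nor even. Thus each of the layers $2,\ldots,g-1$ lies between an odd gap and an even gap.

A {\em factorization} of $X$ is a partition of its edges into 2-factors $F_0,F_1,\ldots,F_m$. It is {\em good} if $F_1,\ldots,F_m$ are Hamilton cycles. A vertex $x\in V$ is {\em free} if $x|_g\in F_0$, and {\em busy} otherwise. We say that $x$ {\em lies on} a cycle of $F_0$ if that cycle contains $(x,1)$.

Throughout, $a=10^8$. Asymptotic notation refers to $n\to\infty$, and is uniform in $H$, $m$ and $g$.

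\section{Proof of the main result}\label{sec:main}

The essential case is the one in which $G$ is a cycle.

\begin{thm}\label{thm:cycle}
There is an integer $N$ such that $C_g\bx H$ is Hamilton-decomposable for every $g\ge 3$ and every Hamilton-decomposable graph $H$ of order at least $N$.
\end{thm}

\begin{proof}
Let $H$ have order $n$ and degree $2m$. If $g$ is even or $n>6m$, apply Theorem~\ref{thm:stong} with $r=1$. Otherwise, apply Theorem~\ref{thm:dense}.
\end{proof}

We can now deduce the main result, with the same $N$.

\begin{mainthm}
If $G$ and $H$ are Hamilton-decomposable, the degree of $G$ is at most that of $H$, and $H$ has at least $N$ vertices, then $G\bx H$ is Hamilton-decomposable.
\end{mainthm}

\begin{proof}
Let $G_1,\ldots,G_r$ be a Hamilton decomposition of $G$. A Hamilton decomposition of $H$ has at least $r$ cycles, so we may divide them into $r$ non-empty groups, with unions $K_1,\ldots,K_r$. The graphs $G_j\bx K_j$ are spanning subgraphs of $G\bx H$ that partition its edges. Each of them is Hamilton-decomposable by Theorem~\ref{thm:cycle}.
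\end{proof}

\section{Odd cycles and dense graphs}\label{sec:odd}

In this section we use the notation of Section~\ref{sec:prelim}, and assume that $g$ is odd, $n\le 6m$, and $n$ is sufficiently large.

\subsection{The main tools}

We need two standard results. The first is a form of Pippenger's theorem. It follows by taking the largest colour class in Kahn's extension \cite{Ka} of the edge-colouring theorem of Pippenger and Spencer \cite{PS}.

\begin{thm}\label{thm:nibble}
For all $r\ge 2$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Let $\mathcal H$ be an $r$-uniform hypergraph, possibly with repeated edges, in which each vertex lies in at most $D$ edges and each pair of vertices lies in at most $\gamma D$ edges. Then $\mathcal H$ has a matching of size at least $(1-\varepsilon)|E(\mathcal H)|/D$.
\end{thm}

\begin{thm}[\cite{M}]\label{thm:mcd}
Let $Y$ be a function of $s$ independent random variables, such that changing any one of them changes $Y$ by at most $c$. Then $\Pr(|Y-\mathbb{E}Y|\ge\lambda)\le 2\exp(-2\lambda^2/(sc^2))$ for all $\lambda>0$.
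\end{thm}

For an edge $e=xy$ of $H$, let $Q(e,j)$ be the 4-cycle of $X$ with edges $e^j$, $x|_j$, $e^{j+1}$ and $y|_j$. These will be our interchanging cycles.

\begin{lem}\label{lem:interchange}
Let $Q=Q(xy,j)$, and let $F$ be a 2-factor of $X$ that contains two opposite edges of $Q$ and not the other two.
\begin{description}
\item[(1)] If the two edges lie in distinct cycles of $F$, then $F\sd Q$ is a 2-factor in which these two cycles are merged into one and the other cycles are unchanged.
\item[(2)] If $F$ is a Hamilton cycle that can be oriented so as to pass from $(x,j)$ to $(y,j)$ and from $(x,j+1)$ to $(y,j+1)$ along the two edges, then $F\sd Q$ is a Hamilton cycle.
\end{description}
\end{lem}

\begin{proof}
In both cases, deleting the two edges leaves two paths. In (1), each new edge clearly joins an end of one path to an end of the other. In (2), the paths run from $(y,j)$ to $(x,j+1)$ and from $(y,j+1)$ to $(x,j)$, so the same is true.
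\end{proof}

The next definition describes how the odd and even gaps will be shared among the Hamilton cycles.

\begin{defn}
A {\em layout} is a spanning subgraph $L$ of $H$ whose components are directed paths, possibly trivial, and whose arcs are given {\em types} 1, 2 and 3 so that the following hold.
\begin{description}
\item[(L1)] The sequence of types along each component is a concatenation of the words $12$ and $3$, and each $3$ is immediately preceded and followed by a word $12$.
\item[(L2)] Each label $i$ is either {\em winding} or {\em returning}. Winding means that $L$ has exactly one arc with label $i$, and this arc has type 3. Returning means that the arcs of $L$ with label $i$ have types 1 and 2, that both types occur, and that the types alternate around $H_i$.
\end{description}
\end{defn}

Fix a layout $L$. For a returning label $i$, start with the $g$ copies of $H_i$. Take the symmetric difference with $Q(e,j)$ for every arc $e$ of label $i$ and type 1 and every odd gap $j$, and for every arc $e$ of label $i$ and type 2 and every even gap $j$. Call the result $R_i$.

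For a winding label $i$, let $xy$ be its arc in $L$, with $y=\sigma_i(x)$. Let $W_i$ consist of the copies of $H_i-xy$ in layers $2,\ldots,g-1$, the edges $x|_j$ in the odd gaps, and the edges $y|_j$ in the even gaps. Then $W_i$ is a path from $(x,1)$ to $(y,g)$ whose internal vertices are exactly the vertices of layers $2,\ldots,g-1$.

\subsection{Technical lemmas}

\begin{lem}\label{lem:returning}
If $i$ is returning, then $R_i$ is a Hamilton cycle of $X$. It contains $e^1$ and $e^g$ for every $e\in H_i\setminus L$, and can be oriented so that it follows the direction of $H_i$ in layers 1 and $g$.
\end{lem}

\begin{proof}
Let $e_1,f_1,\ldots,e_s,f_s$ be the arcs of $L$ in their order around $H_i$, where the $e_h$ have type 1 and the $f_h$ have type 2. Subscripts are taken modulo $s$. Deleting these arcs divides $H_i$ into paths $A_h$, from the head of $e_h$ to the tail of $f_h$, and $B_h$, from the head of $f_h$ to the tail of $e_{h+1}$. These paths may be trivial.

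In $R_i$, the copies of $A_h$ in layers $2,\ldots,g-1$ and the vertical edges at their ends form a path $A_h^*$. It joins the head of $e_h$ in layer 1 to the tail of $f_h$ in layer $g$. Likewise, the copies of $B_h$ give a path $B_h^*$ that joins the tail of $e_{h+1}$ in layer 1 to the head of $f_h$ in layer $g$. In layer 1 only the arcs $e_h$ have been deleted, and in layer $g$ only the arcs $f_h$.

Start at the head of $e_h$ in layer 1, and follow $H_i$ to the tail of $e_{h+1}$. Take $B_h^*$ to the head of $f_h$ in layer $g$, and follow $H_i$ to the tail of $f_{h+1}$. Then take $A_{h+1}^*$ back to the head of $e_{h+1}$ in layer 1. Doing this for $h=1,\ldots,s$ traces all of $R_i$ as one cycle with the required orientation.
\end{proof}

\begin{lem}\label{lem:rest}
The cycles $R_i$ and the paths $W_i$ are pairwise edge-disjoint. The edges of layers $2,\ldots,g-1$ and gaps $1,\ldots,g-1$ that they do not use form disjoint paths $S_P$, one for each component $P$ of $L$. If $P$ runs from $u$ to $u'$, then $S_P$ joins $(u',1)$ to $(u,g)$, and its set of internal vertices is $V(P)\times\{2,\ldots,g-1\}$.
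\end{lem}

\begin{proof}
Within the layers, $R_i$ and $W_i$ use only copies of edges with label $i$. In layers $2,\ldots,g-1$, the unused edges are exactly the copies of the arcs of $L$.

Consider a component $P$ from $u$ to $u'$. A subpath $xyz$ with types $12$ uses the vertical edges at $x$ and $y$ in the odd gaps, and those at $y$ and $z$ in the even gaps. An arc $xy$ of type 3 uses the vertical edge at $x$ in the odd gaps, and the one at $y$ in the even gaps. By (L1), no vertical edge is used twice. The only unused vertical edges at vertices of $P$ are the one at $u'$ in each odd gap and the one at $u$ in each even gap. These link the copies of $P$ into the path $S_P$.
\end{proof}

We next find a layout with few components. The proof uses the standard method of completing an almost perfect matching inside a random reservoir.

\begin{lem}\label{lem:layout}
Let one or two edges of $H_m$ be prescribed. There is a layout $L$ such that
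\begin{description}
\item[(1)] $L$ has at most $2n/a$ components;
\item[(2)] there are at most $n/a$ winding labels, and there are none if $n>2.2m$;
\item[(3)] each prescribed edge lies in a component of $L$ that has no arc of type 3.
\end{description}
\end{lem}

\begin{proof}
Let $b=2$ if $n\le 2.2m$, and $b=0$ otherwise. Put
$$\ell=2a+b,\qquad k=\left\lfloor\frac{m-1}{a+b}\right\rfloor,\qquad p=\frac{(\ell+1)k}{n},\qquad q=\frac1{4a+8}.$$
If $b=2$, then $n>2m$ gives $p\le(2a+3)/(2a+4)$. If $b=0$, then $p\le(2a+1)/(2.2a)<0.91$. In both cases $p+q<1$, and $p\ge 1/4$ since $n\le 6m$. Choose disjoint sets $I,J\subseteq\{1,\ldots,m-1\}$ with $|I|=ak$ and $|J|=bk$.

{\sc Step 1: random sets.}
Divide $H_m$ into consecutive paths of $2a+1$ vertices, called {\em blocks}, leaving at most $2a$ vertices over. Fewer than $n/2$ edges of $H_m$ fail to lie inside a block. By averaging over the $n$ cyclic shifts of this division, we may assume that each prescribed edge lies inside a block. The blocks containing these edges are declared {\em neutral}. Independently, each other block is placed in a set $A$ with probability $p$, is placed in a set $B$ with probability $q$, and is otherwise declared neutral. We regard $A$ and $B$ as subsets of $V$.

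We may assume that the following statements hold.
\begin{description}
\item[(a)] $|A|=pn+o(n)$ and $|B|=qn+o(n)$.
\item[(b)] For all $x\in V$ and $K\in\{I,J\}$, the number of $i\in K$ with $\sigma_i(x)\in A$ is $p|K|+o(n)$. The same holds with $\sigma_i^{-1}$ in place of $\sigma_i$.
\item[(c)] For each label $i$, at most $p^2n+o(n)$ arcs of $H_i$ join vertices of $A$ in different blocks.
\item[(d)] For all labels $i$ and $i'$, at least $q^3n/2$ vertices $x$ satisfy $x,\sigma_i(x),\sigma_{i'}\sigma_i(x)\in B$.
\end{description}
Indeed, up to $O(1)$, the expectations are $pn$ and $qn$ in (a), $p|K|$ in (b), at most $p^2n$ in (c), and at least $q^3n$ in (d). The choice made for one block changes each quantity by at most $3(2a+1)$. There are $O(n^2)$ quantities, so Theorem~\ref{thm:mcd} with $\lambda=n^{2/3}$ and a union bound suffice.

{\sc Step 2: long paths in $A$.}
Let $\tau_1\ldots\tau_\ell$ be the word $(12)^a$ if $b=0$, and the word $12\,3\,12\,3\,(12)^{a-2}$ if $b=2$. A {\em route} is a directed path $x_0x_1\ldots x_\ell$ in $A$ whose consecutive vertices lie in different blocks, and whose arcs $x_{j-1}x_j$ have distinct labels $i_j$, with $i_j\in I$ when $\tau_j\in\{1,2\}$ and $i_j\in J$ when $\tau_j=3$. Call the elements of $(I\times\{1,2\})\cup(J\times\{3\})$ {\em slots}. Let $\mathcal H$ be the $(2\ell+1)$-uniform hypergraph, on $A$ together with the slots, that has the edge
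$$\{x_0,\ldots,x_\ell\}\cup\{(i_1,\tau_1),\ldots,(i_\ell,\tau_\ell)\}$$
for each route. Put $\Lambda=|I|^{2a}|J|^b$, where $0^0=1$, and
$$D=(\ell+1)p^\ell\Lambda=np^{\ell+1}\Lambda/k.$$
Note that $D=\Theta(n^\ell)$.

We count routes by adding one arc at a time, using (b). The conditions on blocks and on distinctness exclude only $O(1)$ choices at each step. Hence, by (a), there are $(1+o(1))np^{\ell+1}\Lambda=(1+o(1))kD$ routes. A vertex of $A$ can occupy $\ell+1$ positions in a route, so its degree is at most $(1+o(1))D$. A slot whose label lies in $K\in\{I,J\}$ can occupy $|K|/k$ positions. By (b) and (c), its degree is at most
$$(1+o(1))\,\frac{|K|}{k}\cdot p^2n\cdot\frac{p^{\ell-1}\Lambda}{|K|}=(1+o(1))D.$$

A route is determined by its labels and the vertex in any one position. Moreover, the two ends of an arc determine its label. Thus at most $n^{\ell-1}$ routes contain two given vertices, or a given vertex and slot, or two given slots, in given positions. So each pair of vertices of $\mathcal H$ lies in $O(n^{\ell-1})=o(D)$ edges.

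By Theorem~\ref{thm:nibble}, $\mathcal H$ has a matching of size $(1-o(1))k$. Put the corresponding routes in $L$, with types $\tau_1,\ldots,\tau_\ell$. They cover all but $o(n)$ slots and, since $(\ell+1)k=pn$, all but $o(n)$ vertices of $A$.

{\sc Step 3: completion.}
For $i<m$ and $t\in\{1,2\}$, call $(i,t)$ {\em missing} if no arc chosen so far has label $i$ and type $t$ or 3. There are $o(n)$ missing pairs. Every route has $a$ arcs of each of the types 1 and 2, so equally many missing pairs have $t=1$ and $t=2$. Match these arbitrarily. For each match of $(i,1)$ with $(i',2)$, choose a path $x,\sigma_i(x),\sigma_{i'}\sigma_i(x)$ in $B$, and add it to $L$ with types $12$. By (d), these paths can be chosen greedily to be disjoint, since each used vertex excludes at most three choices of $x$.

Finally, add each neutral block to $L$ with types $(12)^a$, and leave all other vertices isolated. Each label $i<m$ now has either a single arc, of type 3, or exactly one arc of each of the types 1 and 2. The arcs with label $m$ are those of the neutral blocks, and their types alternate around $H_m$. Hence $L$ is a layout, and (3) holds. There are at most $bk\le n/a$ winding labels, which gives (2). The number of components is at most
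$$k+|B|+\frac{n}{2a+1}+o(n)\le\frac n{2a}+\frac n{4a}+\frac n{2a}+o(n)\le\frac{2n}a.\qedhere$$
\end{proof}

Our last lemma is a routine partition of a dense graph into well-connected parts.

\begin{lem}\label{lem:parts}
The set $V$ can be partitioned into at most three parts, each of size greater than $n/4$, with the following property. Whenever a part is split into two sets of size at least $n/100$, more than $n^2/10^6$ edges of $H$ join these sets.
\end{lem}

\begin{proof}
Start with the single part $V$. As long as some part has a split that violates the property, replace that part by the two sets. At most 99 splits occur, so fewer than $n^2/10^4$ edges join different parts at the end. Each part has at least $n/100$ vertices, and therefore has a vertex with fewer than $n/100$ neighbours outside it. Since $H$ has degree $2m\ge n/3$, each part has more than $n/4$ vertices.
\end{proof}

\subsection{Case $n\le 6m$}

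We first turn a layout into a good factorization in which $F_0$ has few cycles and gap $g$ is almost untouched. We then use interchanging cycles in that gap to make $F_0$ connected.

Given a layout $L$ and a good factorization, call a label $i$ {\em fresh} if it is returning and $F_i=R_i$. An edge of $H$ is {\em available} if it is not in $L$, its label is fresh, and both of its ends are free.

\begin{cor}\label{cor:diminish}
Let $e=xy$ be an available edge with label $i$, where $x$ and $y$ lie on distinct cycles of $F_0$. Replacing $F_0$ and $F_i$ by $F_0\sd Q(e,g)$ and $F_i\sd Q(e,g)$ gives a good factorization in which these two cycles are merged. Only $x$ and $y$ become busy, and only $i$ ceases to be fresh.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:interchange}(1) to $F_0$. By Lemma~\ref{lem:returning}, we may apply Lemma~\ref{lem:interchange}(2) to $F_i$.
\end{proof}

We refer to this operation as {\em interchanging at} $e$.

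\begin{lem}\label{lem:start}
Let $L$ be as in Lemma~\ref{lem:layout}, and let $T$ be the set of ends of the prescribed edges. Then $X$ has a good factorization such that
\begin{description}
\item[(1)] at most $7n/a$ vertices are busy, and at most $4n/a$ labels are not fresh;
\item[(2)] the vertices of $T$ are free, and the two ends of each prescribed edge lie on the same cycle of $F_0$;
\item[(3)] some free vertex lies on each cycle of $F_0$;
\item[(4)] $F_0$ has at most $16n/a$ cycles.
\end{description}
\end{lem}

\begin{proof}
We close each path $W_i$ into a Hamilton cycle by borrowing edges from three returning labels, its {\em helpers}. We treat the winding labels one at a time. If there are any, then $n\le 2.2m$, so each vertex of $H$ is adjacent to all but at most $n/11$ vertices.

Let $i$ be winding, with arc $xy$. Write $H_i=v_0v_1\ldots v_{n-1}v_0$, where $v_0=y$ and $v_{n-1}=x$. We look for indices with $2\le s$ and $s+1<t\le n-3$ such that
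$$f_1=yv_{s+1},\qquad f_2=xv_t,\qquad f_3=v_{s-1}v_{t+1}$$
are edges of $H$. At least $n^2/2-3n^2/11-O(n)\ge n^2/5$ pairs $(s,t)$ qualify. We call $v_{s-1},v_s,v_{s+1},v_t,v_{t+1}$ the {\em new vertices} for $i$, and impose three more conditions.
\begin{description}
\item[(i)] No new vertex is in $T$ or is an end of a component of $L$ (isolated vertices count as ends). No new vertex equals, or is adjacent in $L$ to, an end of an arc of type 3 or a new vertex for an earlier label.
\item[(ii)] No edge of $L$ joins $\{v_{s-1},v_s,v_{s+1}\}$ to $\{v_t,v_{t+1}\}$.
\item[(iii)] The labels of $f_1,f_2,f_3$ are distinct, are returning, and are not helpers of an earlier label.
\end{description}
Condition (i) forbids at most $4+4n/a+21n/a\le 26n/a$ vertices, and so excludes at most $130n^2/a$ pairs. Condition (ii) excludes at most $12n$ pairs. In (iii), at most $4n/a$ labels are forbidden, and they exclude at most $24n^2/a$ pairs. For fixed $s$, each of $f_2$ and $f_3$ has the same label as $f_1$ for at most two values of $t$. For fixed $t$, the edges $f_2$ and $f_3$ have the same label for at most two values of $s$. So coinciding labels exclude at most $6n$ pairs, and a suitable pair $(s,t)$ exists.

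The labels of $f_1,f_2,f_3$ are the helpers of $i$. By (i) and (ii), none of these edges is in $L$. If $h$ is the label of $f\in\{f_1,f_2,f_3\}$, put $F_h=R_h\sd Q(f,g)$. This is a Hamilton cycle by Lemmas~\ref{lem:returning} and~\ref{lem:interchange}(2), and it uses neither $f^1$ nor $f^g$. Let $F_i$ consist of $W_i$, the vertical edge $v_s|_g$, the Hamilton path
$$v_{n-1}v_{n-2}\ldots v_{s+1}\;v_0v_1\ldots v_s$$
of layer 1, and the Hamilton path
$$v_0v_1\ldots v_{s-1}\;v_{t+1}v_{t+2}\ldots v_{n-1}\;v_tv_{t-1}\ldots v_s$$
of layer $g$. Then $F_i$ is a Hamilton cycle of $X$. Besides copies of edges of $H_i$, it uses only $f_1^1$, $f_2^g$ and $f_3^g$ within the layers. In gap $g$, the cycle $F_i$ and the three helper cycles use the edges at $x$, $y$ and the five new vertices, once each. By (i) and (L1), these sets of seven vertices are disjoint for different winding labels.

For every returning label $h$ that is not a helper, put $F_h=R_h$. By Lemma~\ref{lem:rest} and the preceding paragraph, $F_1,\ldots,F_m$ are edge-disjoint. Since $X$ is $(2m+2)$-regular, the remaining edges form a 2-factor $F_0$, and we have a good factorization. Statement (1) follows from Lemma~\ref{lem:layout}(2). Explicitly, $F_0$ consists of
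\begin{itemize}
\item the paths $S_P$, and the edges $u|_g$ for all free $u$;
\item in layer 1, the arcs of types 1 and 3, and the edges $v_sv_{s+1}$, $xv_t$, $v_{s-1}v_{t+1}$ for each winding label;
\item in layer $g$, the arcs of types 2 and 3, and the edges $v_{s-1}v_s$, $v_tv_{t+1}$, $yv_{s+1}$ for each winding label.
\end{itemize}

The vertices of $T$ are free by (i) and Lemma~\ref{lem:layout}(3). Each prescribed edge has a copy in $F_0$ in layer 1 or layer $g$. This gives (2).

To prove (3), suppose that no free vertex lies on a cycle $Z$ of $F_0$. Then $Z$ has no edge in gap $g$. The ends of the components of $L$ are free by (i) and (L1), so $Z$ contains no path $S_P$. Hence $Z$ lies entirely in layer 1 or entirely in layer $g$, and all of its vertices are copies of busy vertices. By (i), (ii) and (L1), the only edges of $L$ between busy vertices are the arcs of type 3 and possibly the edges $v_{s-1}v_{s+1}$. Thus the edges of $F_0$ between busy vertices in layer 1 lie in the disjoint paths $yxv_t$ and $v_{t+1}v_{s-1}v_{s+1}v_s$, taken over all winding labels. In layer $g$, they lie in the disjoint paths $xyv_{s+1}v_{s-1}v_s$ and $v_tv_{t+1}$. So $Z$ cannot exist.

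To prove (4), note that at most $14n/a$ cycles of $F_0$ contain $(u,1)$ or $(u,g)$ for a busy vertex $u$. As there are at most $2n/a$ paths $S_P$, it suffices to show that any other cycle $Z$ contains one of them. Suppose not. Then $Z$ uses only edges of gap $g$ and copies of arcs of $L$ in layers 1 and $g$. So the vertices lying on $Z$ belong to a single component $P$ of $L$. Let $u$ be the first of them along $P$. Since $u$ is free, $Z$ contains both $(u,1)$ and $(u,g)$. If $u$ is the first vertex of $P$, then $Z$ contains $S_P$. Otherwise, $Z$ contains a copy of the arc of $L$ entering $u$, and hence the predecessor of $u$ lies on $Z$. Either case is a contradiction.
\end{proof}

\begin{thm}\label{thm:dense}
Let $H$ be a Hamilton-decomposable graph of order $n$ and degree $2m$, where $n\le 6m$ and $n$ is sufficiently large. Then $C_g\bx H$ is Hamilton-decomposable for every odd $g\ge 3$.
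\end{thm}

\begin{proof}
Partition $V$ as in Lemma~\ref{lem:parts}. For each $u\in V$, choose a part $\varphi(u)$ that contains at least $2m/3\ge n/9$ neighbours of $u$. Since $H_m$ is connected, it has one or two edges $uu'$ such that the pairs $\varphi(u)\varphi(u')$ connect all parts in the image of $\varphi$. (If $\varphi$ is constant, take any edge.) Prescribe these edges, and let $T$ be the set of their ends. Take a layout $L$ from Lemma~\ref{lem:layout} and a good factorization from Lemma~\ref{lem:start}.

From now on we only apply Corollary~\ref{cor:diminish}. This can happen fewer than $16n/a$ times. Hence, at all times, at most $39n/a$ vertices are busy and at most $20n/a$ labels are not fresh. Vertices that lie on a common cycle of $F_0$ continue to do so.

{\sc Step 1: merging rich cycles.}
Call a cycle of $F_0$ {\em rich} if at least three free vertices outside $T$ lie on it. As long as possible, interchange at an available edge whose ends are outside $T$ and lie on distinct rich cycles. The merged cycle is again rich. So when this process stops, some free vertex still lies on each cycle, and the vertices of $T$ are still free.

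Let $V'$ be the set of vertices outside $T$ that are now free and lie on rich cycles. Then
$$|V\setminus V'|\le 39n/a+2\cdot 16n/a+4\le 72n/a.$$
We claim that each part $U$ has a subset $U^*\subseteq U\cap V'$ with $|U\setminus U^*|<n/100$ whose vertices all lie on one cycle of $F_0$.

Suppose not. Divide $U\cap V'$ into classes according to the cycles on which its vertices lie, and make each vertex of $U\setminus V'$ a class of its own. Every class has size at most $|U|-n/100$. Some union of classes has size between $n/100$ and $|U|-n/100$: take a single class of size at least $n/100$ if there is one, and otherwise add classes until the size first reaches $n/100$. Consider an edge between this union and the rest of $U$. Either it has an end outside $V'$, or it joins distinct rich cycles and is not available. In the second case it is in $L$ or its label is not fresh. The number of such edges is therefore at most
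$$72n^2/a+n+20n^2/a<n^2/10^6,$$
contrary to Lemma~\ref{lem:parts}. This proves the claim.

{\sc Step 2: merging the remaining cycles.}
At any later time, let $u$ be a free vertex that does not lie on the same cycle as the vertices of $\varphi(u)^*$. It has at least $n/9-n/100$ neighbours in $\varphi(u)^*$. At most $39n/a$ of them are busy, at most $40n/a$ are joined to $u$ by an edge whose label is not fresh, and at most two are adjacent to $u$ in $L$. So some edge from $u$ to $\varphi(u)^*$ is available, and we may interchange at it. Call this {\em attaching} $u$.

First consider each $u\in T$ in turn, and attach it unless it already lies on the same cycle as $\varphi(u)^*$. The vertex $u$ is still free when its turn comes, because $T$ is disjoint from $V'$. By Lemma~\ref{lem:start}(2) and the choice of the prescribed edges, all sets $U^*$ with $U$ in the image of $\varphi$ now lie on a single cycle $Z^*$.

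Every other cycle of $F_0$ is unchanged since the end of Step 1, so some free vertex $u$ lies on it. Attaching $u$ merges this cycle with $Z^*$ and leaves the rest unchanged. We repeat this until $F_0$ is a single cycle. The factorization is still good, so $F_0,F_1,\ldots,F_m$ is a Hamilton decomposition of $C_g\bx H$.
\end{proof}

\end{document}
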